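# Large deviations for all outliers of a deformed Gaussian matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a GOE or GUE matrix plus a deterministic matrix whose spectral measure converges. We prove a joint large deviation principle (LDP) at speed $N$, with an explicit rate function, for the eigenvalues at both edges and in all gaps of the spectrum. The deterministic matrix may have any number of outliers and need not be bounded. This extends the one-outlier theorem of Boursier and Guionnet and proves their conjecture on several outliers. The principle holds for whole trajectories of Dyson Brownian motion, for every $\beta>0$. We also compute the cost of moving any number $m=o(N)$ of eigenvalues across a point outside the support.

## 1. Introduction

Let $B_N$ be a deterministic real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrix with eigenvalues $b_1\le\dots\le b_N$. Let $M_N(t)$ be a GOE or GUE matrix with density proportional to $\exp(-\beta N\operatorname{Tr}M^2/4t)$. We study the eigenvalues $\lambda_1(t)\le\dots\le\lambda_N(t)$ of $B_N+M_N(t)$. Our standing assumption is

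$$\frac1N\sum_i\delta_{b_i}\to\nu\quad\text{weakly, for some probability measure }\nu\text{ on }\mathbb R.$$

**Previous results.** The LDP for an extreme eigenvalue was proved in [BDG] for $B_N=0$ and in [Ma] for $B_N$ of rank one. Joint LDPs are known for deformations of finite rank [BGM, GH] and of sublinear rank [HK]. In our model these are all cases with $\nu=\delta_0$. For compactly supported $\nu$ and no outlier, the LDP for the extreme eigenvalue is due to McKenna [Mc]; see also [HM] and the replica computation [LD].

The best result for general $\nu$ is that of Boursier and Guionnet [BG, Theorems 2 and 3]. They prove the LDP for $\lambda_1$ when $B_N$ is bounded and has at most one outlier below the support of $\nu$. Their Conjecture 1 asserts that with $k$ outliers, $(\lambda_1,\dots,\lambda_k)$ satisfies an LDP whose rate is the sum of the one-outlier rates.

For trajectories, Donati-Martin and Maïda [DM] treat the extreme eigenvalue for $\beta=2$ and $B_N$ of rank one. In interior gaps, the typical behaviour is known [CDFF], and Huang and Xu [HX] recently proved confinement uniformly in time. The recent LDP of [GHR] concerns polynomials in Gaussian matrices, without deterministic matrices.

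**What is new.**

* Theorem 1 is a joint LDP for eigenvalues anywhere in the spectrum, including interior gaps. There is no restriction on the number of outliers and no boundedness or moment assumption.
* Corollary 2 contains Conjecture 1 of [BG], and extends it to infinitely many outliers.
* Theorem 3 is the corresponding LDP for trajectories, for all $\beta>0$.
* Theorem 4 treats a growing number of eigenvalues, at every speed from $N$ up to $o(N^2)$.

The method differs from the spherical integrals of [Mc] and the functional equation of [BG]. A non-asymptotic estimate (Theorem 5) reduces the question to a deterministic control problem, which we solve with a barrier argument. The framework is the weak convergence approach of [DE, BD]. The comparison principle behind the barrier is classical [AGZ, §4.3], [BDLL], and the one-particle action generalizes that of [DM].

## 2. Results

Fix $\beta>0$ and $T>0$. Dyson Brownian motion is the ordered solution of

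$$d\lambda_i=\sqrt{\tfrac{2}{\beta N}}\,dW_i+D_i(\lambda)\,ds,\qquad D_i(y)=\frac1N\sum_{j\ne i}\frac1{y_i-y_j},\qquad\lambda(0)=b.\tag{2.1}$$

For every $\beta>0$ there is a unique strong solution, and $\int_0^T|\lambda_i-\lambda_j|^{-1}ds<\infty$ almost surely for $i\neq j$ [CL]. For $\beta=1,2$, the vector $\lambda(t)$ has the law of the eigenvalues of $B_N+M_N(t)$ [AGZ, Theorem 4.3.2]. All our results concern (2.1).

### Gaps

Let $\mu_s=\nu\boxplus\sigma_s$, where $\sigma_s$ is the semicircle law of variance $s$. Put

$$G_s(x)=\int\frac{d\mu_s(y)}{x-y},\qquad g=G_0,\qquad H_s(v)=v+sg(v),\qquad\kappa(v)=\int\frac{d\nu(y)}{(v-y)^2}.$$

At an endpoint of a gap, $g$ and $G_s$ denote one-sided limits. For $q\in[0,1]$ let

$$Q_q(s)=\{x\in\mathbb R:\ \mu_s((-\infty,x))\le q\le\mu_s((-\infty,x])\}.$$

Call $q$ a *level* if $Q_q(0)\neq\emptyset$. Then $Q_q(s)$ is a closed interval with endpoints $L_q(s)\le R_q(s)$, where $L_0=-\infty$ and $R_1=+\infty$. Its interior, if nonempty, is the component of $\mathbb R\setminus\operatorname{supp}\mu_s$ with mass $q$ on its left. We drop $q$ when it is fixed. Set

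$$O_s=\{v\in(L(0),R(0)):s\kappa(v)<1\},\qquad\tau=\sup_{L(0)<v<R(0)}1/\kappa(v),$$

with $\tau=0$ if $L(0)=R(0)$. Since $\kappa$ is convex on $(L(0),R(0))$, the set $O_s$ is an open interval. It is nonempty exactly when $s<\tau$.

By Lemma 8 below, $Q(s)$ is a single point for $s\ge\tau$. For $0<s<\tau$, the map $H_s$ is an increasing bijection from $\overline{O_s}$ onto $Q(s)$. Its inverse $\omega_s$ is the subordination function.

The *free path* $\phi_a$ from $a\in Q(0)$ is defined by $\phi_a(0)=a$ and

$$\phi_a(s)=H_s\big(\text{the point of }\overline{O_s}\text{ nearest to }a\big)\quad(0<s<\tau),\qquad\phi_a(s)=L(s)=R(s)\quad(s\ge\tau).$$

It will be the typical trajectory of an eigenvalue started at $a$.

Fix $t>0$ and $a\in Q_q(0)$. Set $I_q(a,x)=+\infty$ if $x\notin Q_q(t)$, and $I_q(a,x)=0$ if $Q_q(t)=\{x\}$. Otherwise let $\omega=\omega_t(x)$ and

$$I_q(a,x)=\begin{cases}\dfrac1{2t}\displaystyle\int_\omega^a(H_t(v)-x)_+\,dv,&a\ge\omega,\\[3mm]\dfrac1{2t}\displaystyle\int_a^\omega(x-H_t(v))_+\,dv,&a\le\omega.\end{cases}\tag{2.2}$$

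### Labels

A *label* is a sequence $k=(k(N))$ with $1\le k(N)\le N$. Sequences that agree for large $N$ are identified, and $k<l$ means $k(N)<l(N)$ for large $N$. We write $\lambda_k$ for $\lambda_{k(N)}$. Let $\mathcal K$ be a countable, totally ordered set of labels such that:

* if $k\in\mathcal K$, then $k-1\in\mathcal K$ unless $k$ is the label $1$, and $k+1\in\mathcal K$ unless $k$ is the label $N$;
* for each $k\in\mathcal K$, the limits $q_k=\lim k(N)/N$ and $a_k=\lim b_{k(N)}\in\mathbb R$ exist.

Then $a_k\in Q_{q_k}(0)$. The basic examples are $\{1,2,\dots\}$, $\{N,N-1,\dots\}$, $\{k+j:j\in\mathbb Z\}$, and unions of these. If $B_N$ is bounded, every countable set of labels lies in such a family along a subsequence.

**Theorem 1.** *For $t>0$, the family $(\lambda_k(t))_{k\in\mathcal K}$ satisfies an LDP in $\mathbb R^{\mathcal K}$, with the product topology, at speed $N$. The rate function is good and equals*

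$$\beta\sum_{k\in\mathcal K}I_{q_k}(a_k,x_k)$$

*if $k\mapsto x_k$ is nondecreasing, and $+\infty$ otherwise.*

**Corollary 2.** *Suppose that $b_i\to\Lambda_i\in\mathbb R$ for each fixed $i$, and let $\bar x_i=\phi_{\Lambda_i}(t)$ at level $0$. For each fixed $k$, the vector $(\lambda_1(t),\dots,\lambda_k(t))$ satisfies an LDP at speed $N$ on $\{x_1\le\dots\le x_k\}$, with good rate function*

$$\beta\sum_{i\le k}I_0(\Lambda_i,x_i)+\beta\sum_{i>k:\ \bar x_i<x_k}I_0(\Lambda_i,x_k).$$

*The function $I_0(\Lambda,\cdot)$ is the rate function $I^\Lambda_{\nu,t}$ of [BG]. If $b_{k+1}\to\min\operatorname{supp}\nu$, the second sum can be omitted. In particular, Conjecture 1 of [BG] holds.*

### Trajectories

A path $\xi\in C[0,T]$ is *$q$-admissible* if $\xi(s)\in Q_q(s)$ for all $s$ and $\xi$ is absolutely continuous on $[0,\tau\wedge T]$. Its control and its action are

$$c_\xi(s)=\big(\dot\xi(s)-G_s(\xi(s))\big)\mathbf 1_{s<\tau},\qquad S_q(\xi)=\frac14\int_0^Tc_\xi^2\,ds.$$

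For other paths, $S_q=+\infty$.

**Theorem 3.** *The family of paths $(\lambda_k)_{k\in\mathcal K}$ satisfies an LDP in $C[0,T]^{\mathcal K}$ at speed $N$, with good rate function $\beta\mathcal S$. Here*

$$\mathcal S(\xi)=\sum_{k\in\mathcal K}S_{q_k}(\xi_k)$$

*if $\xi_k(0)=a_k$ for all $k$ and $\xi_k\le\xi_l$ for all $k<l$. Otherwise $\mathcal S(\xi)=+\infty$.*

### Many eigenvalues

**Theorem 4.** *Let $x\in(L_q(t),R_q(t))$, and suppose that $\omega=\omega_t(x)$ stays at distance bounded below from all the $b_i$. Let $n=\#\{i:b_i<\omega\}$. Let $1\le m=o(N)$, with $n+m\le N$ and $b_{n+m}$ bounded (both are automatic for large $N$ if $q<1$). Then*

$$\log\mathbb P(\lambda_{n+m}(t)\le x)=-\beta N\sum_{i=n+1}^{n+m}I_q\big(b_i\wedge R_q(0),x\big)+o(Nm).$$

**Example.** Let $B_N$ have $\lfloor N/2\rfloor$ eigenvalues $-1$ and all others $+1$, and let $t<1$. At $x=0$ we have $\omega=0$, and $H_t(v)=v-tv/(1-v^2)$ is positive on $(0,\sqrt{1-t})$ and negative on $(\sqrt{1-t},1)$. So for $1\le m=o(N)$, the probability of at least $\lfloor N/2\rfloor+m$ negative eigenvalues is

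$$\exp\Big(-\frac{\beta Nm}{4}\Big(\frac1t-1+\log t+o(1)\Big)\Big).$$

### A non-asymptotic estimate

Write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms on $\mathbb R^N$, and $\|y\|=\sup_{s\le T}|y(s)|_\infty$. Let $\mathbb W=\{y_1<\dots<y_N\}$. For $b'\in\mathbb W$ and $u\in L^2([0,T];\mathbb R^N)$, let $y^u$ solve

$$\dot y=D(y)+u,\qquad y(0)=b',\tag{2.3}$$

and put $\mathcal A(u)=\frac14\int_0^T|u|^2ds$.

The solution exists in $\mathbb W$ on all of $[0,T]$. Indeed, $\langle y,D(y)\rangle=(N-1)/2$ keeps it bounded. Moreover $D=-\nabla V$ with $V=-\frac1N\sum_{i<j}\log(y_j-y_i)$, so $\frac d{ds}V(y)\le|u|^2/4$, which prevents collisions.

**Theorem 5.** *Let $\varepsilon_N=2\sqrt{T\log(2eN)/(\beta N)}$. For every $N$, every ordered $b$, every $b'\in\mathbb W$, and every bounded functional $F$ that is Lipschitz for $\|\cdot\|$,*

$$\Big|-\frac1N\log\mathbb E\,e^{-NF(\lambda)}-\inf_u\{F(y^u)+\beta\mathcal A(u)\}\Big|\le\operatorname{Lip}(F)\,\big(|b-b'|_\infty+\varepsilon_N\big).$$

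In applications we always choose $b'$ with $|b-b'|_\infty\le1/N$.

## 3. Removing the noise

For $y,z\in\mathbb W$, $\delta=y-z$ and any nondecreasing function $f$,

$$\sum_if(\delta_i)\big(D_i(y)-D_i(z)\big)=-\frac1N\sum_{i<j}\frac{(f(\delta_i)-f(\delta_j))(\delta_i-\delta_j)}{(y_i-y_j)(z_i-z_j)}\le0.\tag{3.1}$$

Write the strong solution of (2.1) as $\lambda=\mathcal G(W)$. Let $u$ be progressively measurable with $\mathbb E\mathcal A(u)<\infty$. The law of $W+\sqrt{\beta N/2}\int_0^\cdot u$ is absolutely continuous with respect to Wiener measure [LS, Theorem 7.4]. Its image $\lambda^u$ under $\mathcal G$ therefore solves (2.1) with the additional drift $u$, and lies in $\mathbb W$ for almost every time.

**Lemma 6.** $\mathbb E\|\lambda^u-y^u\|\le|b-b'|_\infty+\varepsilon_N$.

*Proof.* Put $\delta=\lambda^u-y^u$ and $d=|b-b'|_\infty$. The control cancels in the equation for $\delta$. By Itô's formula and (3.1), for $\theta>0$ the process

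$$e^{-\theta^2s/(\beta N)}\sum_i\cosh(\theta\delta_i(s))$$

is a nonnegative local supermartingale, with initial value at most $Ne^{\theta d}$. The maximal inequality with $\theta=\beta Nr/(2T)$ gives

$$\mathbb P(\|\delta\|\ge d+r)\le2Ne^{-\theta r+\theta^2T/(\beta N)}=2Ne^{-\beta Nr^2/(4T)}.$$

Integrating the minimum of this bound and $1$ gives $\mathbb E(\|\delta\|-d)_+^2\le\frac{4T}{\beta N}(1+\log2N)=\varepsilon_N^2$. ∎

*Proof of Theorem 5.* The Boué–Dupuis formula [BD] states that for bounded Borel $f$,

$$-\log\mathbb Ee^{-f(W)}=\inf_v\mathbb E\Big[f\Big(W+\int_0^\cdot v\Big)+\frac12\int_0^T|v|^2\Big],$$

the infimum being over square integrable progressively measurable $v$. With $f=NF\circ\mathcal G$ and $v=\sqrt{\beta N/2}\,u$, it reads

$$-\frac1N\log\mathbb Ee^{-NF(\lambda)}=\inf_u\mathbb E\big[F(\lambda^u)+\beta\mathcal A(u)\big].$$

By Lemma 6, replacing $\lambda^u$ by $y^u$ costs at most the stated error. Since $y^u$ is a deterministic function of $u$, the infimum over random controls then equals the infimum over deterministic ones. ∎

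Let $P_r$ be the flow of $\dot y=D(y)$. Call a sequence $y=y^N$ of solutions of $\dot y=D(y)+u^N$ *tame* if $\mathcal A(u^N)=o(N)$ and the empirical measure of $y(0)$ tends to $\nu$. All statements about tame sequences also apply along subsequences.

**Lemma 7.** *There is a universal constant $C$ such that the following hold.*

*(a) For $s<s'$, every solution of (2.3) satisfies $|y(s')-P_{s'-s}y(s)|\le\int_s^{s'}|u|$. Also $|P_rz-z|_\infty\le C\sqrt r$ for all $z\in\mathbb W$. Hence*

$$|y(s')-y(s)|_\infty\le\big(C+2\sqrt{\mathcal A(u)}\big)\sqrt{s'-s}.$$

*(b) The measures $\mu_s$ and $\mu_{s'}$ have a coupling supported on $\{|x-x'|\le C|s-s'|^{1/2}\}$. In particular, finite edges $L_q,R_q$ are $\frac12$-Hölder.*

*(c) For a tame sequence, the empirical measure of $y(s)$ tends to $\mu_s$ in the bounded-Lipschitz distance, uniformly in $s\le T$. If $k/N$ tends to a level $q$, then $\sup_s\operatorname{dist}(y_k(s),Q_q(s))\to0$.*

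*Proof.* The first bound in (a) follows from (3.1) with $f(x)=x$.

Apply Lemma 6 with $\beta=1$, $u=0$ and $T=r$. It shows that $P_rz$ is within $2\sqrt{r\log(2eN)/N}$ of the ordered spectrum of $\operatorname{diag}(z)+M_N(r)$, in expected maximum norm. Weyl's inequality and the standard bound $\mathbb E\|M_N(r)\|_{\rm op}\le C'\sqrt r$ give the second bound in (a).

If the empirical measure of $z^N$ tends to $\nu$, Pastur's theorem [Pa] says that the spectral measure of $\operatorname{diag}(z^N)+M_N(r)$ tends to $\mu_r$ in probability. So the empirical measure of $P_rz^N$ tends to $\mu_r$, and by (a) the convergence is uniform in $r\le T$. Any limit point of the empirical measures of the pairs $((P_sz^N)_i,(P_{s'}z^N)_i)$ is a coupling as in (b).

For a tame sequence, $\sup_s|y(s)-P_sy(0)|^2=o(N)$. This gives the first claim in (c). Suppose that $y_k(s_N)\ge R(s)+\eta$ along a subsequence, with $s_N\to s$ and $\eta>0$. Then $\mu_s((-\infty,R(s)+\eta))\le q$, which contradicts the definition of $R(s)$. The left side is symmetric, and continuity of the edges gives the second claim. ∎

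## 4. The geometry of a gap

We use the following result of Biane [Bi], valid for every $\nu$ and $s>0$. The measure $\mu_s$ has a continuous density. There is an increasing homeomorphism $\Psi_s$ of $\mathbb R$ such that the density vanishes at $\Psi_s(v)$ if and only if $s\kappa(v)\le1$. For such $v$, one has $\Psi_s(v)=H_s(v)$, and the continuous extension of $G_s$ satisfies $G_s(H_s(v))=g(v)$.

**Lemma 8.** *Fix a level $q$.*

*(a) We have $(L(s),R(s))=H_s(O_s)$. For $0<s<\tau$, the map $H_s:\overline{O_s}\to Q(s)$ is an increasing bijection. Its inverse $\omega_s(x)$ is jointly continuous in $(s,x)$, and*

$$G_s(x)=g(\omega_s(x))=\frac{x-\omega_s(x)}s,\qquad|x-\omega_s(x)|\le\sqrt s.$$

*(b) Finite edges are absolutely continuous on $[0,\tau\wedge T]$. They satisfy $\dot L=G_s(L)$ and $\dot R=G_s(R)$ almost everywhere there.*

*Proof.* (a) If $\kappa$ is bounded on an open interval, Fubini's theorem shows that $\nu$ does not charge that interval, so $\kappa$ is strictly convex on it. Hence the interior of $\{s\kappa\le1\}$ is $\{v\notin\operatorname{supp}\nu:s\kappa(v)<1\}$. By Biane's result, $H_s$ maps this set onto $\mathbb R\setminus\operatorname{supp}\mu_s$.

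For $v$ in this set, $H_r(v)\notin\operatorname{supp}\mu_r$ for every $r\in[0,s]$. By Lemma 7(b), the function $r\mapsto\mu_r((-\infty,H_r(v)])$ is locally constant, hence constant. This proves $(L(s),R(s))=H_s(O_s)$.

By Fatou's lemma, $s\kappa\le1$ on $\overline{O_s}$, so $H_s=\Psi_s$ there. This gives the bijection and the formula for $G_s$. The bound follows from $g^2\le\kappa\le1/s$. If $(s_n,x_n)\to(s,x)$, the sequence $\omega_{s_n}(x_n)$ is bounded. Each limit point $v$ satisfies $s\kappa(v)\le1$, and also $H_s(v)=x$ because $g$ is continuous on $\overline{O_{s/2}}$. So $v=\Psi_s^{-1}(x)$, which proves joint continuity.

(b) Fix $s_0<\tau$ and $v_0\in O_{s_0}$. The derivative $H_s'=1-s\kappa$ is positive on $O_s$ and nonpositive elsewhere in $(L(0),R(0))$. Thus

$$R(s)=\sup_{v_0\le v<R(0)}\big(v+sg(v)\big),\qquad0\le s\le s_0.$$

So $R$, if finite, is convex on $[0,\tau)$. Being continuous, it is absolutely continuous on $[0,\tau\wedge T]$. For $v=\omega_s(R(s))$, the line $r\mapsto H_r(v)$ lies below $R$ and touches it at $r=s$. Hence $\dot R(s)=g(v)=G_s(R(s))$ wherever the derivative exists. The argument for $L$ is symmetric. ∎

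The function $G_s$ is decreasing on $Q(s)$ and tends to $0$ at an infinite end. So on $Q(s)$,

$$|G_s|\le\bar G(s):=|\dot L(s)|+|\dot R(s)|,$$

where an infinite edge is omitted. The function $\bar G$ is integrable on $[0,\tau\wedge T]$.

If $a$ is an endpoint of $Q(0)$, the free path $\phi_a$ is the corresponding edge. Otherwise it is the line $H_s(a)$ until time $1/\kappa(a)$, when it meets an edge, and it follows that edge afterwards. By Lemma 8, $\phi_a$ is admissible and $c_{\phi_a}=0$. Since $0<H_s'\le1$ on $O_s$, the map $a\mapsto\phi_a(s)$ is nondecreasing and $1$-Lipschitz.

Because $\mu_{s+r}=\mu_s\boxplus\sigma_r$, we can also start a free path at time $s$ from $x\in Q(s)$. Denote it by $\phi_{s,x}$. The description above shows that these paths form a flow: restarting a free path from one of its points does not change it. They are uniformly $\frac12$-Hölder, by Lemma 7(b) and the inequalities $\dot R\le\dot\phi\le\dot L$ before time $\tau$ (read $0$ for an infinite edge). It follows that $\phi_{s,x}(s')$ is jointly continuous.

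**Lemma 9.** *Let $0\le w\in L^2[0,T]$. Let $\xi_k$ be countably many continuous paths with $\xi_k(s)\in Q_{q_k}(s)$. Suppose that, with free paths taken at level $q_k$,*

$$\sum_k\big|\xi_k(s')-\phi_{s,\xi_k(s)}(s')\big|^2\le\Big(\int_s^{s'}w\Big)^2\qquad\text{for all }s<s'.\tag{4.1}$$

*Then each $\xi_k$ is admissible, and $\sum_kS_{q_k}(\xi_k)\le\frac14\int_0^Tw^2$.*

*Proof.* For $s<s'\le\tau\wedge T$ we have $|\xi_k(s')-\xi_k(s)|\le\int_s^{s'}(w+\bar G)$, so $\xi_k$ is admissible. By Lemma 8(b), $c_{\xi_k}=0$ almost everywhere on the set where $\xi_k$ lies on an edge. If $\xi_k(s)$ is interior to $Q_{q_k}(s)$, then for $s'$ close to $s$,

$$\phi_{s,\xi_k(s)}(s')=\xi_k(s)+(s'-s)G_s(\xi_k(s)).$$

Divide (4.1) by $(s'-s)^2$ and let $s'\downarrow s$. This gives $\sum_kc_{\xi_k}(s)^2\le w(s)^2$ for almost every $s$. ∎

## 5. The barrier lemma

The difficulty is that $o(N)$ particles may cluster anywhere in a gap, so the drift of a single particle is not controlled. The next lemma bounds whole clusters at once.

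**Lemma 10.** *Let $y$ be tame and let $k/N$ tend to a level $q$. Let $\xi_1\le\dots\le\xi_p$ be $q$-admissible, let $0\le\rho\in L^1[0,T]$, and let $\epsilon_0>0$. Suppose that for large $N$ there is a nondecreasing map $\pi$, from the indices in $(k-\epsilon_0N,k]$ to $\{1,\dots,p\}$, such that*

$$y_i(0)\le\xi_{\pi(i)}(0)+o(1)\ \text{ uniformly in }i,\qquad u_i\le c_{\xi_{\pi(i)}}+\rho\ \text{ a.e.}$$

*Then $\limsup_N\sup_{s\le T}\big(y_k(s)-\xi_p(s)\big)\le\int_0^T\rho$.*

The reflection $y_i\mapsto-y_{N+1-i}$ gives the corresponding lower bound.

*Proof.* The zeros $x_1<\dots<x_n$ of the $n$-th Hermite polynomial satisfy $\sum_{j\ne i}(x_i-x_j)^{-1}=x_i$ and $|x_i|\le\sqrt{2n+1}$ [Sz, Chapter VI]. After rescaling we obtain $h_1<\dots<h_n$ in $[-1,1]$ with $\sum_{j\ne i}(h_i-h_j)^{-1}\le3n$ for each $i$.

Fix $\eta>0$. Choose $0<\epsilon<\min(\epsilon_0,\eta^2/5)$, with $\epsilon<q$ if $q>0$. Let $J$ be the set of indices in $(k-\epsilon N,k]$. On each block $J\cap\pi^{-1}(r)$ place a configuration $(h_i)$ as above, of the size of the block. Define

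$$z_i(s)=\xi_{\pi(i)}(s)+\eta\,\big(3\pi(i)+2+h_i\big),\qquad i\in J.$$

The $z_i$ are strictly increasing in $i$, and different blocks are at distance at least $\eta$. Therefore

$$4\eta\le z_i-\xi_{\pi(i)}\le(3p+3)\eta,\qquad\sum_{j\in J\setminus\{i\}}\frac1{z_i-z_j}\le\frac{3|J|}\eta.\tag{5.1}$$

By Lemma 7(c), for large $N$ and all $s$,

$$y_k(s)\le R(s)+\eta,\qquad y_j(s)\le L(s)+\eta\quad\text{for }j\le k-\epsilon N.\tag{5.2}$$

The second bound uses $R_{q-\epsilon}\le L_q$ when $q>0$. It is vacuous when $q=0$.

Let $\Delta(s)=\max_{i\in J}(y_i(s)-z_i(s))$. Then $\Delta(0)<0$ for large $N$. Consider a time $s$ with $\Delta(s)>0$. Let $i$ be a maximizer, and put $\xi=\xi_{\pi(i)}$ and $x=\xi(s)+2\eta$. By (5.1) and (5.2),

$$y_i(s)>x+2\eta,\qquad L(s)+2\eta\le x\le R(s)-\eta.$$

In particular $s<\tau$. We now bound $D_i(y(s))$.

For $j\in J\setminus\{i\}$, maximality gives $y_i-y_j\ge z_i-z_j$. The two sides have the same sign, so $(y_i-y_j)^{-1}\le(z_i-z_j)^{-1}$.

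For $j\notin J$, either $y_j>y_i>x+2\eta$ or $y_j\le x-\eta$. In both cases

$$\frac1{y_i-y_j}\le\frac1{x-y_j}=\chi(x-y_j),\qquad\text{where }\chi(r)=\frac r{\max(r^2,\eta^2)}.$$

The function $\chi$ is Lipschitz and bounded by $1/\eta$. Also $\int\chi(x-\cdot)\,d\mu_s=G_s(x)$, since $x$ is at distance at least $\eta$ from $\operatorname{supp}\mu_s$. Lemma 7(c) and (5.1) now give, uniformly in $s$ and for large $N$,

$$D_i(y(s))\le G_s(x)+\frac{4|J|}{N\eta}+o(1)\le G_s(x)+\eta\le G_s(\xi(s))+\eta.$$

The function $\Delta$ is continuous, and absolutely continuous on $[0,\tau\wedge T]$. Almost everywhere there, its derivative is that of any maximizing term. So almost everywhere on $\{\Delta>0\}$,

$$\dot\Delta=D_i(y)+u_i-G_s(\xi)-c_\xi\le\eta+\rho.$$

Hence $\Delta\le\eta T+\int\rho$, and $y_k\le\xi_p+(3p+3+T)\eta+\int\rho$. Let $N\to\infty$ and then $\eta\to0$. ∎

**Corollary 11.** *Suppose that the empirical measure of $z^N\in\mathbb W$ tends to $\mu_s$, that $k/N\to q$, and that $z^N_k\to x\in\mathbb R$. Then $(P_rz^N)_k\to\phi_{s,x}(s+r)$ for every $r\ge0$.*

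*Proof.* Apply Lemma 10 and its reflection with $\mu_s$ in place of $\nu$, with $u=0$, $\rho=0$, $p=1$, and the free path as $\xi_1$. ∎

## 6. Proof of Theorem 3

Enumerate $\mathcal K=\{k_1,k_2,\dots\}$. Give $\mathcal E=C[0,T]^{\mathcal K}$ the metric $\sum_n2^{-n}\big(1\wedge\sup_s|\xi_{k_n}(s)-\xi'_{k_n}(s)|\big)$. The map $\Pi y=(y_{k(N)})_{k\in\mathcal K}$ is $1$-Lipschitz for $\|\cdot\|$.

**Step 1: compactness and lower bound.** *If $\mathcal A(u^N)$ is bounded, then $\Pi y^{u^N}$ is relatively compact. If it converges to $\xi$ along a subsequence, then $\mathcal S(\xi)\le\liminf\mathcal A(u^N)$ along that subsequence.*

Compactness follows from Lemma 7(a) and the Arzelà–Ascoli theorem. The limit $\xi$ is ordered and starts at $(a_k)$. By Lemma 7(c), $\xi_k(s)\in Q_{q_k}(s)$.

Pass to a further subsequence along which the liminf is a limit and $|u^N(\cdot)|$ converges weakly in $L^2$ to some $w$. In the inequality $|y(s')-P_{s'-s}y(s)|\le\int_s^{s'}|u^N|$, keep the coordinates of finitely many labels and apply Corollary 11. This yields (4.1). By Lemma 9,

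$$\mathcal S(\xi)\le\tfrac14\int w^2\le\liminf\mathcal A(u^N).$$

**Step 2: recovery.** *If $\mathcal S(\xi)<\infty$, there are controls with $\mathcal A(u^N)\le\mathcal S(\xi)$ and $\Pi y^{u^N}\to\xi$.*

Write $c_l=c_{\xi_l}$. Choose finite sets $\mathcal K_N\uparrow\mathcal K$, growing so slowly that the integers $l(N)$, $l\in\mathcal K_N$, are distinct. Set $u_{l(N)}=c_l$ for $l\in\mathcal K_N$, and $u_i=0$ for all other $i$. Then $\mathcal A(u)\le\mathcal S(\xi)$.

Fix $k\in\mathcal K$ and a finite set $A\subset\mathcal K$ containing $k$. Put

$$A'=A\cup\{l-1:l\in A,\ l\ne1\},\qquad\rho=2\Big(\sum_{l\notin A}c_l^2\Big)^{1/2}.$$

Let $l_1<\dots<l_p=k$ be the labels in $A'$ that have level $q_k$ and do not exceed $k$. Choose $\epsilon_0$ so that, for large $N$, no label of $A$ with another level falls in $(k-\epsilon_0N,k]$. For an index $i$ in this range, let $\pi(i)$ be the least $r$ with $l_r(N)\ge i$.

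We check the hypotheses of Lemma 10 for the paths $\xi_{l_1}\le\dots\le\xi_{l_p}$. Write $l=l_{\pi(i)}$. First, $y_i(0)\le y_l(0)=\xi_l(0)+o(1)$. Second, for large $N$ there are two cases.

* If $i$ is the index of a label of $A$, then that label is $l$, and $u_i=c_l$.
* Otherwise $l\notin A$. Indeed, if $l\in A$ then $l(N)>i$, and $l-1\in A'$ contradicts the minimality of $\pi(i)$. So $|u_i|$ and $|c_l|$ are both at most $\rho/2$.

In both cases $u_i\le c_l+\rho$. Lemma 10 and the reflected argument give $\limsup_N\sup_s|y_k-\xi_k|\le\int\rho$. The right side tends to $0$ as $A\uparrow\mathcal K$, because $\sum_l\int c_l^2<\infty$.

**Step 3: conclusion.** By Steps 1 and 2, $\{\mathcal S\le M\}$ is exactly the set of limit points of sequences $\Pi y^{u^N}$ with $\mathcal A(u^N)\le M$. This set is closed, and by Lemma 7(a) it is compact. So $\mathcal S$ is a good rate function.

Let $F$ be bounded and Lipschitz on $\mathcal E$. Near-minimizers of $F(\Pi y^u)+\beta\mathcal A(u)$ have bounded $\mathcal A(u)$. So Steps 1 and 2 give

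$$\inf_u\{F(\Pi y^u)+\beta\mathcal A(u)\}\longrightarrow\inf_{\mathcal E}(F+\beta\mathcal S).$$

By Theorem 5, $-\frac1N\log\mathbb Ee^{-NF(\Pi\lambda)}$ has the same limit. For a good rate function on a Polish space, this limit for all bounded Lipschitz $F$ implies the LDP [DE, Theorem 1.2.3 and Corollary 1.2.5]. ∎

## 7. The rate function at a fixed time

From now on $T=t$.

**Lemma 12.** *For $a\in Q_q(0)$ and $x\in Q_q(t)$,*

$$I_q(a,x)=\min\{S_q(\xi):\xi(0)=a,\ \xi(t)=x\}.$$

*Proof.* If $t\ge\tau$, take the free path. So let $t<\tau$, and assume by reflection that $a\ge\omega:=\omega_t(x)$.

To the right of $\omega$, the function $H_t$ first increases and then decreases; either phase may be empty. Hence $\{v\in[\omega,a]:H_t(v)\ge x\}$ is an interval $[\omega,\gamma]$, and $g(\gamma)$ is finite. For $0<s\le t$ and $y\in Q(s)$, define

$$U(s,y)=\frac1{2s}\int_{\omega_s(y)}^\gamma(H_s(v)-y)\,dv,\qquad\zeta(s,y)=\frac{\omega_s(y)-\gamma}{2s}.$$

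Then $U(t,x)=I_q(a,x)$ and $G_s(y)+2\zeta=(y-\gamma)/s$.

For $y$ interior to $Q(s)$, the function $\omega_s(y)$ is smooth by the implicit function theorem, and the integrand vanishes at $v=\omega_s(y)$. Therefore

$$\partial_yU=\zeta,\qquad\partial_sU=-\frac{(y-\gamma)^2-(y-\omega_s(y))^2}{4s^2}=-G_s(y)\zeta-\zeta^2.$$

By Lemma 8(a), $U$ and these derivatives are continuous up to the edges. The chain rule therefore holds, in integrated form on $[r,t]$ with $r>0$, along every admissible $\xi$. To see this, apply it to the interior path $(1-\epsilon)\xi(s)+\epsilon H_s(v_0)$, where $v_0\in O_t$, and let $\epsilon\to0$. We get $\frac d{ds}U(s,\xi)=\zeta c_\xi-\zeta^2$. Completing the square, for a path of finite action ending at $x$,

$$\frac14\int_r^tc_\xi^2\,ds=I_q(a,x)-U(r,\xi(r))+\frac14\int_r^t\Big(\dot\xi-\frac{\xi-\gamma}s\Big)^2ds.\tag{7.1}$$

The last integrand vanishes on the line $\ell(s)=\gamma+s(x-\gamma)/t$. This line stays in $Q(s)$, because

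$$L(s)\le H_s(\omega)\le\ell(s)\le H_s(\gamma)\le R(s).$$

The two middle inequalities compare affine functions of $s$ and hold at $s=0$ and $s=t$. The first holds since $\omega\in\overline{O_s}$. The last holds since $\gamma\ge\omega$, and $H_s$ increases on $O_s$ and decreases to its right.

*Case $\gamma=a$.* Let $\xi$ be admissible with $\xi(0)=a$. By Lemma 8(a), $\omega_r(\xi(r))\to a$ as $r\to0$. Hence $G_r(\xi(r))\to g(a)$, which is finite. In particular $\ell$ has finite action.

If $\xi$ has finite action, it follows that $\dot\xi\in L^2$. So $\xi(r)-a$ and $\omega_r(\xi(r))-a$ are both $o(\sqrt r)$. In the definition of $U(r,\xi(r))$, the integrand and the length of the interval are then both $o(\sqrt r)$, so $U(r,\xi(r))\to0$. Letting $r\to0$ in (7.1) gives $S_q(\xi)\ge I_q(a,x)$, with equality for $\xi=\ell$.

*Case $\gamma<a$.* Here $H_t(\gamma)=x$, so $\ell(s)=H_s(\gamma)$, and $\gamma$ lies to the right of $O_t$. Thus $s_*=1/\kappa(\gamma)$ belongs to $(0,t]$, and $\gamma$ is the right endpoint of $O_{s_*}$. Consequently $\ell(s_*)=R(s_*)=\phi_a(s_*)$.

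An admissible path from $a$ starts above $\ell$ and satisfies $\xi(s_*)\le\ell(s_*)$. So it meets $\ell$ at some time $r\in(0,s_*]$. There $\omega_r(\xi(r))=\gamma$, so $U(r,\xi(r))=0$, and (7.1) gives $S_q(\xi)\ge I_q(a,x)$. Equality holds for the path that follows $\phi_a$ until $s_*$ and $\ell$ afterwards. ∎

Call the minimizers in Lemma 12 *optimal*.

**Lemma 13.** *For a countable, totally ordered family of endpoints $(a_k,x_k)\in Q_q(0)\times Q_q(t)$, nondecreasing in both coordinates, the optimal paths can be chosen ordered.*

*Proof.* For admissible $\xi,\xi'$ we have $\dot\xi=\dot\xi'$ almost everywhere on $\{\xi=\xi'\}$. Hence

$$S_q(\xi\wedge\xi')+S_q(\xi\vee\xi')=S_q(\xi)+S_q(\xi').$$

If $\xi$ and $\xi'$ are optimal and have ordered endpoints, it follows that $\xi\wedge\xi'$ and $\xi\vee\xi'$ are optimal. Now choose the paths one at a time. Replace each new optimal path $\xi$ by $(\xi\vee\xi_-)\wedge\xi_+$, where $\xi_\pm$ are its neighbours among the paths already chosen. A missing neighbour is omitted. ∎

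*Proof of Theorem 1.* Apply the contraction principle to Theorem 3 and the evaluation at time $t$. The resulting rate is infinite unless $(x_k)$ is ordered. By Lemma 12 it is at least $\beta\sum_kI_{q_k}(a_k,x_k)$. When this sum is finite, Lemma 13 applied at each level shows that it is attained. Paths at different levels are automatically ordered, since $R_q\le L_{q'}$ for $q<q'$. ∎

We record the following consequences of (2.2). The function $I_q$ is continuous on $Q(0)\times Q(t)$. The function $I_q(a,\cdot)$ vanishes at $\phi_a(t)$, is nonincreasing to its left, and is nondecreasing to its right. Indeed, if $x\in Q(t)$ and $x<\phi_a(t)$, then $\omega_t(x)<a$, and both the integrand and the interval in (2.2) shrink as $x$ grows. The other side is symmetric.

*Proof of Corollary 2.* Take $\mathcal K=\{1,2,\dots\}$ and contract to the first $k$ coordinates. By the monotonicity just noted, the infimum over the other coordinates is attained at $x_i=\bar x_i\vee x_k$, which is an ordered choice. This gives the stated rate.

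Let $\ell_\nu=\min\operatorname{supp}\nu$. If $b_{k+1}\to\ell_\nu$, then $b_i\to\ell_\nu$ for every fixed $i>k$, and $\bar x_i=R_0(t)$. So the second sum is empty whenever the first is finite.

Finally, $H_t$ is concave on $(-\infty,\ell_\nu)$. For $x\le R_0(t)$, let $\omega^*$ be the right endpoint of $\{v\le\ell_\nu:H_t(v)\ge x\}$, and let $\gamma=\Lambda\wedge\omega^*$. Both cases of (2.2) become

$$I_0(\Lambda,x)=\frac1{2t}\int_\omega^\gamma(H_t(v)-x)\,dv=\frac12\int\log\Big|\frac{\gamma-y}{\omega-y}\Big|\,d\nu(y)+\frac{(x-\gamma)^2-(x-\omega)^2}{4t}.$$

This is the formula defining $I^\Lambda_{\nu,t}(x)$ in [BG]. ∎

## 8. Proof of Theorem 4

Put $k=n+m$, so that $k/N\to q$. Choose $\epsilon>0$ such that $[\omega-\epsilon,\omega+\epsilon]$ lies in $O_t$ and contains no $b_i$. For $n<i\le k$, the numbers $a_i=b_i\wedge R(0)$ lie in a fixed compact interval $A\subset Q(0)\cap[\omega+\epsilon,\infty)$, and $b_i-a_i\to0$ uniformly. For $x'\in(H_t(\omega-\epsilon),H_t(\omega+\epsilon))$ define

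$$\Sigma_N(x')=\frac1m\sum_{i=n+1}^kI_q(a_i,x').$$

These functions are uniformly bounded and equicontinuous.

**Step 1.** *For each $\eta>0$ there are controls with $\mathcal A(u)\le m(\Sigma_N(x')+\eta)$ and $y_k(t)\le x'+o(1)$.*

Round the $a_i$ up to a fine finite grid in $A$. By Lemma 13, choose ordered optimal paths: one of zero action from $\omega-\epsilon$ to $H_t(\omega-\epsilon)$, and one from each grid point to $x'$. Assign the indices $i\le n$ to the first path, and each $i\in(n,k]$ to the path from its grid point. Give each of these indices the control of its path, and set $u_i=0$ for $i>k$.

The bound on $\mathcal A(u)$ follows from the continuity of $I_q$. Since $m=o(N)$, the sequence is tame. Lemma 10 with $\rho=0$ gives the bound on $y_k(t)$.

**Step 2.** *If $y_k(t)\le x'$, then $\mathcal A(u)\ge m(\Sigma_N(x')-o(1))$.*

We may assume $\mathcal A(u)=O(m)$, so the sequence is tame. For an integer $j\geq1$ let $r=t/j$ and

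$$e_i=\frac1{4r}\sum_{l=0}^{j-1}\big|y_i((l+1)r)-(P_ry(lr))_i\big|^2.$$

By Lemma 7(a) and the Cauchy–Schwarz inequality, $\sum_ie_i\le\mathcal A(u)$. So it suffices to show that

$$\liminf_{j\to\infty}\ \liminf_{N\to\infty}\ \min_{n<i\le k}\big(e_i-I_q(a_i,x')\big)\ge0.$$

Suppose not. Then for some $\eta>0$ and infinitely many $j$, there are indices $i=i(N)$ with $e_i\le I_q(a_i,x')-\eta$ along a subsequence of $N$. For such a $j$, the values $y_i(lr)$ are bounded by Lemma 7(a). Extract limits $x_l\in Q(lr)$; then $x_0\in A$ and $x_j\le x'$. On $[lr,(l+1)r)$ set

$$w_j=\frac1r\,\big|x_{l+1}-\phi_{lr,x_l}((l+1)r)\big|.$$

Corollary 11 gives $\frac14\int w_j^2\le I_q(x_0,x')-\eta$. Since free paths form a $1$-Lipschitz flow,

$$|x_{l'}-\phi_{lr,x_l}(l'r)|\le\int_{lr}^{l'r}w_j\qquad(l<l').$$

The linear interpolations of $(x_l)$ are therefore uniformly $\frac12$-Hölder. Along a subsequence of $j$ they converge uniformly to a path $\xi$ with $\xi(s)\in Q(s)$, and $w_j$ converges weakly to some $w$. The pair $(\xi,w)$ satisfies (4.1). Lemmas 9 and 12 give

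$$I_q(\xi(0),\xi(t))\le S_q(\xi)\le I_q(\xi(0),x')-\eta.$$

But $\xi(t)\le x'\le\phi_{\xi(0)}(t)$, so this contradicts the monotonicity of $I_q(\xi(0),\cdot)$.

**Step 3.** Apply Theorem 5 to

$$F(y)=Km\min\{1,(y_k(t)-x')_+/\delta\},$$

with $\delta>0$ small and $K$ a large constant. The error in Theorem 5 is $o(m)$, and

$$\mathbf 1_{\{y_k(t)\le x'\}}\le e^{-NF(y)}\le\mathbf 1_{\{y_k(t)\le x'+\delta\}}+e^{-NKm}.$$

Take first $x'=x$ and use Step 2 at the point $x+\delta$. Then take $x'=x-\delta$ and use Step 1. We obtain

$$\beta\Sigma_N(x+\delta)-o(1)\le-\frac1{Nm}\log\mathbb P(\lambda_k(t)\le x)\le\beta\big(\Sigma_N(x-\delta)+\eta\big)+o(1).$$

Since $\delta$ and $\eta$ are arbitrary and the $\Sigma_N$ are equicontinuous, the theorem follows. ∎
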